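\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\sign}{sign}

\title{Canonical webs in degree two by counting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grassmannians, webs, canonical basis, triangulations}

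\begin{document}
\begin{abstract}
We give a short proof of Fraser's theorem that the dual canonical basis of the degree two part of the coordinate ring of $\Gr(k,n)$ consists of $\SL_k$ web invariants. The main step is a pigeonhole argument in a triangulated polygon.
\end{abstract}

\maketitle

Write $\CC[\Gr(k,n)]_{(2)}$ for the span of the products $\Delta_I\Delta_J$ of two Pl\"ucker coordinates on the Grassmannian $\Gr(k,n)$. This space realizes the irreducible ${\rm GL}_n$-representation $L_n(2\omega_k)$, so it carries the {\sl dual canonical basis} of Lusztig and Kashiwara. It also contains the {\sl web invariants} $\pm[W]$ attached to planar $\SL_k$ web diagrams $W$ with $2k$ boundary edges. Fraser \cite{Fraser} proved that the first family is contained in the second.

\begin{maintheorem}[Fraser]\label{thm:main1}
For all $1\le k\le n$, the dual canonical basis of $L_n(2\omega_k)$ consists of $\SL_k$ web invariants.
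\end{maintheorem}

This note gives a simpler proof. The basis elements $F_\tau$ are indexed by partial noncrossing matchings $\tau$. We turn $\tau$ into a perfect matching of a $2k$-gon, complete this to a triangulation, and read off a web $W_\tau$ as in Figure~\ref{fig:example}. We then show that
\[
F_\tau=(-1)^{\nest(\tau)}\,[W_\tau],
\]
where $\nest(\tau)$ is the number of nested pairs of arcs.

The argument has two steps. First, the coefficient of $F_\sigma$ in an invariant of the same content is, up to sign, the value of that invariant at one explicit tuple of vectors (Lemma~\ref{lem:interpolation}). For $[W_\tau]$ this value counts certain labelings of the web. Second, there is one such labeling if $\sigma=\tau$, and none otherwise (Theorem~\ref{thm:duality}). The second step comes from the following count: in a triangulated polygon, a proper interval of $s$ vertices contains at least two vertices of exactly $s-1$ triangles.

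\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.85]
\foreach \i in {1,...,6}{
  \coordinate (p\i) at ({180-60*\i}:1.9);
  \node at ({180-60*\i}:2.25) {\i};}
\draw (p1)--(p2)--(p3)--(p4)--(p5)--(p6)--cycle;
\draw (p2)--(p4)--(p6)--cycle;
\draw[line width=2.5pt] (p6)--(p1) (p2)--(p3) (p4)--(p5);
\begin{scope}[xshift=7cm]
\draw[gray] (0,0) circle (2.5);
\foreach \i in {1,...,6}{
  \coordinate (w\i) at ({180-60*\i}:1.9);
  \draw (w\i)--({180-60*\i}:2.5);
  \fill ({180-60*\i}:2.5) circle (2.5pt);
  \node at ({180-60*\i}:2.85) {\i};}
\foreach \i/\j in {1/2,3/4,5/6}{
  \draw (w\i)--({180-60*\i}:1.15)--(w\j)--(0,0);
  \fill ({180-60*\i}:1.15) circle (2.5pt);
  \node at ({190-60*\i}:1.52) {\small 2};}
\fill (0,0) circle (2.5pt);
\foreach \i in {1,...,6}{\draw[fill=white] (w\i) circle (2.5pt);}
\end{scope}
\end{tikzpicture}
\caption{The matching $\{16,23,45\}$, drawn in bold inside a triangulation, and the resulting $\SL_3$ web. Unmarked edges have multiplicity one, and edges of multiplicity zero are erased.}\label{fig:example}
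\end{figure}

{\bf Previous work.} The closest work is \cite{Fraser}. The rule that turns a weighted triangulation into a web is Fraser's. So is the plan of counting labelings whose boundary word is a noncrossing matching. He carries out the count by induction on $k$, after collapsing the matching to a smaller polygon, identifying the positroid of the web, and invoking a uniqueness result of Muller and Speyer \cite{MS}. He then reaches the canonical basis through the duality pairing of \cite{FLL}, a comparison of signs, and a splitting construction for plabic networks. Here Lemma~\ref{lem:exits} and Proposition~\ref{prop:rigid} replace the first group of arguments, and Lemma~\ref{lem:interpolation} replaces the second. The collapsing step becomes unnecessary, although the proof also covers Fraser's collapsed webs (Remark~\ref{rmk:fraser}).

Fraser's webs were later characterized as hourglass plabic graphs \cite{GPPSS} and related to Springer fibers \cite{Cummings}. See \cite{BCGMMW} for web duality in higher degree, and \cite{LLZ} for tree webs and the canonical basis. We know of no other proof of Theorem~\ref{thm:main1} in the literature.

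Two further ideas below have older sources. Matching the triangles of a triangulation to its vertices goes back to Broline, Crowe and Isaacs \cite{BCI}, and such matchings give the Laurent expansions of Pl\"ucker coordinates on $\Gr(2,m)$; see \cite{Propp}. In that language, Proposition~\ref{prop:rigid} is a form of the proper Laurent monomial property \cite{CILF}. We prove it directly and do not claim the statement as new. Isolating an immanant by evaluating at a point built from its own diagram is in the spirit of \cite{RS} and \cite{FLL}.

{\bf Web immanants.} Lam \cite{LamDimers,LamDemazure} showed that the $F_\tau$ are the $\SL_2$ {\sl web immanants}, or Temperley--Lieb immanants, of the double dimer model. Hence the same proof gives Fraser's second formulation.

\begin{maintheorem}[Fraser]\label{thm:main2}
For all $1\le k\le n$, the $\SL_2$ web immanants of $\Gr(k,n)$ are $\SL_k$ web invariants.
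\end{maintheorem}

Beyond classical invariant theory we quote two results, both of which \cite{Fraser} also uses. One is that the formula defining $[W]$ does give an invariant (Section~\ref{secn:invariants}). The other is Lam's description of the basis (Theorem~\ref{thm:lam}), which does not involve $\SL_k$ webs.

{\bf Organization.} Section~\ref{secn:construction} constructs the webs, and Section~\ref{secn:duality} counts their labelings. Section~\ref{secn:invariants} recalls web invariants. Section~\ref{secn:immanants} recalls Lam's theorem and derives the evaluation formula. Section~\ref{secn:sszn} proves Theorems~\ref{thm:main1} and~\ref{thm:main2}.

\section{Matching-to-web map: standard case}\label{secn:construction}

\begin{definition}[Web diagram]
An $\SL_k$ {\sl web} is a bipartite graph embedded in a disk, with black boundary vertices numbered in cyclic order. Each edge has a nonnegative integer {\sl multiplicity}, and the multiplicities at each interior vertex add up to $k$. The edges at boundary vertices are called {\sl legs}. A web is {\sl standard} if each boundary vertex has exactly one leg and each leg has multiplicity one.
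\end{definition}

Edges of multiplicity zero have no effect on anything below and may be erased.

\subsection{From triangulations to dimer covers}
Consider a convex polygon with vertex set $[m]=\{1,\dots,m\}$, where $m\ge2$. A {\sl chord} is a two-element subset of $[m]$. A {\sl triangulation} $\ft$ is a maximal set of pairwise noncrossing chords. It contains the sides of the polygon and has $m-2$ triangles.

A {\sl corner} is a pair $(t,u)$ consisting of a triangle $t$ and a vertex $u$ of $t$. Let $R(t,u)$ be the cyclic interval that runs between the other two vertices of $t$, includes them, and avoids $u$. A chord lies {\sl behind} $(t,u)$ if it is contained in $R(t,u)$. A chord of $\ft$ crosses no side of $t$, so it lies behind exactly one corner of $t$.

\begin{definition}[Dimer cover]
A {\sl dimer cover} of $\ft$ is an injective map $\pi$ sending each triangle to one of its vertices. We say that $\pi$ {\sl uses} the corners $(t,\pi(t))$. Its {\sl boundary} $\partial\pi$ is the chord formed by the two vertices outside its image.
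\end{definition}

For $\alpha\in\ft$, let $\pi_\alpha$ be the map that uses exactly the corners behind which $\alpha$ lies. This is a dimer cover with $\partial\pi_\alpha=\alpha$. To see this, start from $\alpha$ and assemble the polygon by attaching one triangle at a time along a side already present. Each triangle $t$ brings one new vertex, and that vertex is $\pi_\alpha(t)$.

\subsection{From matchings to web diagrams}
Let $M$ be a noncrossing perfect matching of $[2k]$. Its chords are called {\sl arcs}. Choose any triangulation $\ft$ of the $2k$-gon that contains $M$.

\medskip
{\bf Construction.} Draw the polygon inside a disk. Make each vertex $u$ of the polygon white, and join it to boundary vertex $u$ by a leg of multiplicity one. Put a black vertex in each triangle $t$. For each corner $(t,u)$, join this black vertex to $u$ by an edge whose multiplicity is the number of arcs of $M$ behind $(t,u)$. Call the result $W(M,\ft)$.
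\medskip

For $\alpha\in M$, the corners used by $\pi_\alpha$ and the two legs at the ends of $\alpha$ together cover each interior vertex exactly once. The diagram $W(M,\ft)$ is the superposition of these $k$ edge sets. It is therefore a standard $\SL_k$ web.

\section{Web-matching duality}\label{secn:duality}

Fix a triangulation $\ft$ of the $m$-gon.

\begin{definition}[Exits]
Let $S\ne[m]$ be a cyclic interval. An {\sl exit} of $S$ is a corner $(t,u)$ such that $u\notin S$ and the other two vertices of $t$ are in $S$.
\end{definition}

\begin{lemma}\label{lem:exits}
Let $S\neq[m]$ be a cyclic interval.
\begin{enumerate}
\item[(a)] Every dimer cover $\pi$ with $\partial\pi\subset S$ uses an exit of $S$.
\item[(b)] A chord lies behind at most one exit of $S$, and behind none unless it is contained in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate so that $S=[1,s]$ with $s<m$. Call $j$ the {\sl middle vertex} of a triangle $\{i<j<l\}$. Each $j\in[2,m-1]$ is the middle vertex of exactly one triangle. Indeed, the triangles at $j$ correspond to consecutive pairs in the list of neighbors of $j$, taken in cyclic order from $j+1$ to $j-1$. This list passes from values above $j$ to values below $j$ exactly once.

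(a) A triangle has at least two vertices in $S$ exactly when its middle vertex is in $[2,s]$. So there are $s-1$ such triangles. Only $s-2$ vertices of $S$ are in the image of $\pi$, so $\pi$ sends one of these triangles to a vertex outside $S$. That corner is an exit.

(b) An exit has the form $(\{i,j,l\},l)$ with $i<j\le s<l$, and the chords behind it are those contained in $[i,j]\subset S$. Let $(\{i',j',l'\},l')$ be another exit, say with $j<j'$. Then $j\le i'$, since otherwise $i'<j<j'<l$ and the chords $\{i',j'\}$ and $\{j,l\}$ of $\ft$ would cross. Thus $[i,j]$ and $[i',j']$ contain no common chord.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $A$ be a multiset of $k$ chords of $\ft$. Let $\pi_1,\dots,\pi_k$ be dimer covers such that each corner is used by as many of them as there are chords of $A$ behind it. Suppose that the chords $\beta_c=\partial\pi_c$ are pairwise noncrossing. Then the multiset $B=\{\beta_1,\dots,\beta_k\}$ equals $A$, and $\pi_c=\pi_{\beta_c}$ for every $c$.
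\end{proposition}

\begin{proof}
Write $A(S)$ and $B(S)$ for the numbers of chords of $A$ and of $B$ contained in $S$. For a cyclic interval $S\ne[m]$, the two parts of Lemma~\ref{lem:exits} give
\[
B(S)\ \le\ \#\{(c,x): x\text{ is an exit of $S$ used by }\pi_c\}\ \le\ A(S).
\]
The inequality $B(S)\le A(S)$ also holds for $S=[m]$, where both sides equal $k$.

Take $\beta\in B$, and let $S$ and $S'$ be the two cyclic intervals that run from one end of $\beta$ to the other, ends included. A chord is contained in both of them if it equals $\beta$, in neither if it crosses $\beta$, and in exactly one otherwise. No chord of $B$ crosses $\beta$, so
\[
k+B(\beta)\ =\ B(S)+B(S')\ \le\ A(S)+A(S')\ \le\ k+A(\beta).
\]
Thus $\beta$ occurs in $A$ at least as often as in $B$. The two multisets have the same size, so $B=A$.

In particular $\beta_c\in\ft$. Let $(t,u)$ be a corner behind which $\beta_c$ lies, so that $\beta_c\subset R(t,u)$. This corner is an exit of $R(t,u)$, and every chord contained in $R(t,u)$ lies behind it. By Lemma~\ref{lem:exits}(b) it is the only exit, and by Lemma~\ref{lem:exits}(a) it is used by $\pi_c$. Hence $\pi_c=\pi_{\beta_c}$.
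\end{proof}

\begin{definition}
A {\sl consistent labeling} of a standard $\SL_k$ web $W$ assigns to each edge a subset of $[k]$, of size equal to its multiplicity, so that the subsets at each interior vertex partition $[k]$. Reading the labels of the legs in order gives its {\sl boundary word}. Let $a(W,\bw)$ be the number of consistent labelings with boundary word $\bw$.
\end{definition}

Number the arcs of a noncrossing perfect matching $M$ of $[2k]$ by increasing left end. Let $\bw(M)$ be the word with the letter $c$ at both ends of the $c$th arc. The matching in Figure~\ref{fig:example} has $\bw(M)=122331$.

\begin{theorem}[Web-matching duality]\label{thm:duality}
Let $M$ and $M'$ be noncrossing perfect matchings of $[2k]$, and let $\ft$ be a triangulation containing $M$. Then $a(W(M,\ft),\bw(M'))$ is $1$ if $M'=M$ and is $0$ otherwise.
\end{theorem}

\begin{proof}
Consider a consistent labeling with boundary word $\bw(M')$. For each $c\in[k]$, the edges whose label contains $c$ cover each interior vertex once. Those that are not legs therefore form a dimer cover $\pi_c$, which misses exactly the white vertices whose leg is labeled $c$. So $\partial\pi_c$ is the $c$th arc of $M'$. The number of $\pi_c$ using a given corner is its multiplicity in $W(M,\ft)$. Proposition~\ref{prop:rigid}, with $A=M$, shows that $M'=M$ and determines every $\pi_c$, hence the labeling.

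Conversely, let $\alpha_1,\dots,\alpha_k$ be the arcs of $M$. Placing $c$ on the corners used by $\pi_{\alpha_c}$ and on the legs at the ends of $\alpha_c$ gives a consistent labeling with boundary word $\bw(M)$.
\end{proof}

\section{Web invariants}\label{secn:invariants}

By the first fundamental theorem of invariant theory, $\CC[\Gr(k,n)]$ is the ring of $\SL_k$-invariant polynomials in $n$ vectors $v_1,\dots,v_n\in\CC^k$. Here $\Delta_I$ is the determinant of the vectors $v_i$, $i\in I$, taken in increasing order of $i$. An invariant has {\sl content} $\bd=(d_1,\dots,d_n)$ if it is homogeneous of degree $d_i$ in each $v_i$. When $\sum d_i=2k$, the invariants of content $\bd$ are spanned by the products $\Delta_I\Delta_J$ of content $\bd$.

Let $\be_1,\dots,\be_k$ be the standard basis of $\CC^k$. For a word $\bw=w_1\cdots w_{2k}$, let $\sign(\bw)$ be $-1$ raised to the number of pairs $i<j$ with $w_i>w_j$.

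\begin{definition}[Web invariant]
For a standard $\SL_k$ web $W$ with $2k$ legs, $[W]$ is the multilinear function of $2k$ vectors given by
\begin{equation}\label{eq:bracket}
[W](\be_{w_1},\dots,\be_{w_{2k}})=\sign(\bw)\,a(W,\bw).
\end{equation}
If $p_1\le\dots\le p_{2k}$ lie in $[n]$ and $W'$ is obtained from $W$ by attaching the $i$th leg to the boundary vertex $p_i$ of a disk with $n$ boundary vertices, then
\begin{equation}\label{eq:reattach}
[W'](v_1,\dots,v_n)=[W](v_{p_1},\dots,v_{p_{2k}}).
\end{equation}
\end{definition}

These are the definitions of \cite{Fraser}, and as there we call both $[W']$ and $-[W']$ web invariants. By \cite[Lemma 5.4]{FLL}, the function \eqref{eq:bracket} agrees up to a global sign with the tensor contraction defined by $W$. In particular it is $\SL_k$-invariant, which is all we need.

If $M$ is noncrossing, then any two letters $c<c'$ appear in $\bw(M)$ in the pattern $c\,c\,c'c'$ or $c\,c'c'c$. These patterns have zero and two inversions, so
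\begin{equation}\label{eq:signone}
\sign(\bw(M))=1.
\end{equation}

\section{Web immanants}\label{secn:immanants}

We now allow an arc $\{i\le j\}$ to be a {\sl loop}, meaning that $i=j$. Two disjoint arcs $\{i\le j\}$ and $\{i'\le j'\}$ with $i<i'$ are {\sl side by side} if $j<i'$, and {\sl nested} if $j'<j$.

\begin{definition}
A {\sl partial noncrossing matching} of type $(k,n)$ is a set $\tau$ of $k$ disjoint arcs in $[n]$, any two of which are side by side or nested. Let $\nest(\tau)$ be the number of nested pairs. The {\sl content} of $\tau$ has $d_i=2$ at a loop, $d_i=1$ at an end of any other arc, and $d_i=0$ elsewhere. A pair $(I,J)$ of $k$-subsets of $[n]$ is {\sl compatible} with $\tau$ if each arc can be written as $\{i,j\}$ with $i\in I$ and $j\in J$.
\end{definition}

The loops are the marked vertices of \cite{LamDemazure}. Listing the left ends and the right ends of the arcs in two columns gives the semistandard tableau corresponding to $\tau$.

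\begin{theorem}[Lam {\cite[Theorem 3.1]{LamDimers}, \cite[Theorem 2.1(2)]{LamDemazure}}]\label{thm:lam}
The dual canonical basis of $\CC[\Gr(k,n)]_{(2)}$ is the set of $\SL_2$ web immanants $F_\tau$, indexed by the partial noncrossing matchings of type $(k,n)$. For all $k$-subsets $I,J\subset[n]$,
\begin{equation}\label{eq:lam}
\Delta_I\Delta_J=\sum_{\tau\text{ compatible with }(I,J)}F_\tau .
\end{equation}
\end{theorem}

Number the arcs of $\tau$ by increasing left end. Let $x_\tau$ be the tuple $(v_1,\dots,v_n)$ in which $v_i=\be_c$ if $i$ is an end of the $c$th arc, and $v_i=0$ if $i$ is on no arc.

\begin{lemma}\label{lem:interpolation}
If $f\in\CC[\Gr(k,n)]_{(2)}$ has content $\bd$, then
\[
f=\sum_{\sigma\text{ of content }\bd}(-1)^{\nest(\sigma)}f(x_\sigma)\,F_\sigma .
\]
\end{lemma}

\begin{proof}
By linearity we may take $f=\Delta_I\Delta_J$. Every matching compatible with $(I,J)$ has content $\bd$. By \eqref{eq:lam}, it is enough to show that for $\sigma$ of content $\bd$, the value $f(x_\sigma)$ is $(-1)^{\nest(\sigma)}$ when $\sigma$ is compatible with $(I,J)$ and is zero otherwise.

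The determinant $\Delta_I(x_\sigma)$ is nonzero exactly when $I$ contains one end of each arc. In that case $J$ consists of the opposite ends, because the contents agree. So $f(x_\sigma)\neq0$ exactly when $\sigma$ is compatible with $(I,J)$. The two determinants are then the signs of the orders in which $I$ and $J$ meet the arcs. Two arcs side by side are met in the same order by $I$ and $J$, while two nested arcs are met in opposite orders. The product of the signs is therefore $(-1)^{\nest(\sigma)}$.
\end{proof}

\section{Semistandardization}\label{secn:sszn}

Fix a content $\bd$, and let $p_1\le\dots\le p_{2k}$ list each $i\in[n]$ exactly $d_i$ times. Given $\tau$ of content $\bd$, open each loop into an arc with two adjacent ends, delete the unused vertices, and renumber. This produces a noncrossing perfect matching $\hat\tau$ of $[2k]$. It determines $\tau$, whose arcs are the sets $\{p_i,p_j\}$ for $\{i,j\}\in\hat\tau$.

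\begin{definition}
Choose a triangulation $\ft$ containing $\hat\tau$. The web $W_\tau$ is obtained from $W(\hat\tau,\ft)$ by attaching its $i$th leg to boundary vertex $p_i$, for each $i$.
\end{definition}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Let $\tau$ have content $\bd$. By \eqref{eq:reattach}, $[W_\tau]$ is an invariant of content $\bd$. Let $\sigma$ also have content $\bd$. The entries of $x_\sigma$ in positions $p_1,\dots,p_{2k}$ are the basis vectors indexed by the letters of $\bw(\hat\sigma)$. So \eqref{eq:bracket}--\eqref{eq:signone} and Theorem~\ref{thm:duality} give
\[
[W_\tau](x_\sigma)=a\bigl(W(\hat\tau,\ft),\bw(\hat\sigma)\bigr)=
\begin{cases}1&\text{if }\sigma=\tau,\\0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem:interpolation}, $[W_\tau]=(-1)^{\nest(\tau)}F_\tau$. By Theorem~\ref{thm:lam}, the $F_\tau$ are all the dual canonical basis elements and all the $\SL_2$ web immanants.
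\end{proof}

In particular, $[W_\tau]$ does not depend on the triangulation.

\begin{example}
Let $\tau=\{16,23,45\}$, so that $\nest(\tau)=2$, and let $\sigma=\{16,25,34\}$. By \eqref{eq:lam}, $\Delta_{124}\Delta_{356}=F_\tau+F_\sigma$ and $\Delta_{123}\Delta_{456}=F_\sigma$. The web in Figure~\ref{fig:example} therefore has invariant $F_\tau=\Delta_{124}\Delta_{356}-\Delta_{123}\Delta_{456}$.
\end{example}

\begin{remark}[Fraser's webs]\label{rmk:fraser}
Split $[2k]$ into cyclic intervals $C_1,\dots,C_m$, none of which contains an arc of $M$, and collapse them to the vertices of an $m$-gon. The arcs of $M$ become a noncrossing multiset $A$ of chords. Choose a triangulation containing these chords and apply the construction of Section~\ref{secn:construction}, attaching the legs indexed by $C_u$ to the white vertex $u$. Our webs come from singleton intervals. The webs of \cite{Fraser} come from cutting the cycle $[2k]$ only between adjacent vertices that are matched in $M$.

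Theorem~\ref{thm:duality} holds for all of these webs. Suppose that a labeling has boundary word $\bw(M')$. Legs at one white vertex have distinct labels, so no $C_u$ contains an arc of $M'$. By Proposition~\ref{prop:rigid}, $M'$ also collapses to $A$, and the labeling is determined by $M'$. Finally, $A$ determines the matching: the successive vertices of $C_u$ must be matched to the other intervals in reverse cyclic order, and the arcs joining two given intervals must be parallel. Hence $M'=M$, and the labeling exists as before. The proof of Theorem~\ref{thm:main1} then applies unchanged, so Fraser's webs have the same invariants as ours.
\end{remark}

\end{document}
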